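\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\icomp{\mathrm{i}}
\def\Acal{\mathcal{A}}
\def\Ecal{\mathcal{E}}
\def\Fcal{\mathcal{F}}
\def\Gcal{\mathcal{G}}
\def\Hcal{\mathcal{H}}
\def\Kcal{\mathcal{K}}
\def\Mcal{\mathcal{M}}
\def\Ncal{\mathcal{N}}
\def\Ocal{\mathcal{O}}
\def\Pcal{\mathcal{P}}
\def\Scal{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability of positive solitary waves]{A converse of the Lagrange--Dirichlet theorem\\ and the optimal range of stable masses\\ for trapped cubic Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider cubic Schr\"odinger systems in dimension $N\le3$, with trapping potentials or in bounded domains, for arbitrary masses and scattering lengths. We prove that a positive solitary wave which is not a local minimizer of the energy at fixed masses is orbitally unstable, however degenerate the linearized problem may be. Hence an isolated positive wave, or an isolated compact set of such waves, is stable if and only if it is locally minimizing. No well-posedness assumption is needed. As an application, for attractive interactions and radially nondecreasing traps, a stable positive wave exists exactly when the masses lie in the interior of the set of masses of all positive waves.
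\end{abstract}

\maketitle

\section{Introduction}

Let $N\le3$, let $\Omega$ be $\R^N$ or a bounded domain of $\R^N$, and let $V_1,\dots,V_\ell$ satisfy
\begin{equation}\label{eq:trap}\tag{TraPot}
V_i\in C(\overline\Omega),\qquad V_i\ge0,\qquad V_i(x)\to+\infty\ \text{ as }|x|\to\infty\ \text{ if }\Omega=\R^N.
\end{equation}
Given a real symmetric matrix $(\beta_{ij})$ of scattering lengths, we study the Gross--Pitaevskii system
\begin{equation}\label{eq:sys}
\icomp\partial_t\Phi_i+\Delta\Phi_i-V_i(x)\Phi_i+\sum_{j=1}^\ell\beta_{ij}|\Phi_j|^2\Phi_i=0,\qquad i=1,\dots,\ell,
\end{equation}
with Dirichlet conditions if $\Omega$ is bounded. The energy space $\Hcal_\C$ consists of those $\Phi\in H^1_0(\Omega;\C^\ell)$ for which
$\|\Phi\|^2=\sum_i\int_\Omega(|\nabla\Phi_i|^2+V_i|\Phi_i|^2)$ is finite, and $\Hcal$ is the subspace of real functions. The energy is
\[
\Ecal(\Phi)=\frac12\|\Phi\|^2-F(\Phi),\qquad F(\Phi)=\frac14\sum_{i,j}\beta_{ij}\int_\Omega|\Phi_i|^2|\Phi_j|^2 .
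\]
For masses $m\in(0,\infty)^\ell$ we set $\Mcal_m=\{\Phi\in\Hcal_\C:\int_\Omega|\Phi_i|^2=m_i\ \forall i\}$. We denote by $\Pcal_m$ the set of $U\in\Mcal_m$ which solve, for some $\omega\in\R^\ell$,
\begin{equation}\label{eq:ell}
-\Delta U_i+(V_i+\omega_i)U_i=\sum_j\beta_{ij}U_j^2U_i,\qquad U_i>0\text{ in }\Omega,\qquad i=1,\dots,\ell.
\end{equation}
These are the positive critical points of $\Ecal|_{\Mcal_m}$, and they are the profiles of the \emph{positive solitary waves} $(e^{\icomp\omega_it}U_i)_i$. The question we address is which of them are orbitally stable.

Sufficient conditions are well understood. Local minimizers of $\Ecal|_{\Mcal_m}$ give stable sets, by the argument of Cazenave and Lions \cite{CL}. For $\ell=2$, Noris, Tavares and Verzini \cite{NTV2} obtained positive waves by maximizing $F$ with prescribed masses and norm. They proved stability along smooth curves of maximizers on which a certain multiplier increases, and verified this condition for small masses and for defocusing, weakly interacting systems. Explicit ranges of masses were later given in bounded domains \cite{NTV3}; see \cite{NTV1} for the single equation. These results are conditional on a local well-posedness property.

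Necessary conditions are harder. If the constrained Hessian of $\Ecal$ has a negative direction, instability is a linear phenomenon, covered by the theory of Grillakis, Shatah and Strauss \cite{GSS1,GSS2,Gr}. If the Hessian is nonnegative but singular, as happens at any threshold of stability, the linearization has no exponentially growing solution. For this case instability theorems are due to Comech and Pelinovsky \cite{CP}, Ohta \cite{Oh} and Maeda \cite{Ma}. They concern a single degenerate direction, along which one nonzero Taylor coefficient decides the matter. For systems, and in traps with symmetries, kernels of higher dimension occur naturally.

With such kernels the problem is difficult even for Newton's equation $\ddot x=-\nabla P(x)$ in $\R^n$. The Lagrange--Dirichlet theorem says that strict local minima of $P$ are stable. Whether a critical point of an analytic $P$ which is not a minimum must be unstable is a question going back to Lyapunov, see \cite[Problem 1971-4]{Ar}. After many partial results, such as \cite{Ch,KP}, a positive answer based on resolution of singularities was presented by Palamodov \cite{Pa1,Pa2}; see also \cite{Bu}. We know of no result of this generality for a Hamiltonian partial differential equation. We prove one for \eqref{eq:sys}.

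To avoid assumptions on the Cauchy problem, we call \emph{admissible} any weakly continuous solution $\Phi\in L^\infty_{\rm loc}([0,T_0);\Hcal_\C)$ of \eqref{eq:sys} such that $\Ecal(\Phi(t))\le\Ecal(\Phi(0))$ for all $t$. Such solutions exist for every initial datum, and they include all energy preserving ones. For $\Sigma\subset\Pcal_m$ let
$\Ocal(\Sigma)=\{(e^{\icomp\theta_i}U_i)_i:U\in\Sigma,\ \theta\in\R^\ell\}$. We say that $\Sigma$ is \emph{orbitally stable} if for every $\eps>0$ there is $\delta>0$ such that every admissible solution with $\dist(\Phi(0),\Ocal(\Sigma))<\delta$ satisfies $\dist(\Phi(t),\Ocal(\Sigma))<\eps$ as long as it is defined. It can then be continued to $[0,\infty)$. A single wave $U$ is stable if $\{U\}$ is. We call $\Sigma$ \emph{isolated} if it is relatively open in $\Pcal_m$.

\begin{theorem}\label{thm:1}
Assume \eqref{eq:trap}, let $(\beta_{ij})$ and $m$ be arbitrary, and let $\Sigma\subset\Pcal_m$ be compact.
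\begin{enumerate}
\item[a)] If some point of $\Sigma$ is not a local minimizer of $\Ecal|_{\Mcal_m}$, then $\Sigma$ is orbitally unstable.
\item[b)] If $\Sigma$ is isolated and consists of local minimizers, then it is orbitally stable.
\end{enumerate}
In particular, every stable positive solitary wave is a local minimizer, and an isolated one is stable if and only if it is a local minimizer.
\end{theorem}

Part b) is essentially classical. Part a) follows from a stronger fact: \emph{every} nearby solution with the same masses and lower energy escapes. Thus instability does not depend on the class of solutions one prefers.

\begin{theorem}\label{thm:2}
Assume \eqref{eq:trap}, and let $\Sigma\subset\Pcal_m$ be compact, with $\Ecal=c$ on $\Sigma$. There exist a neighborhood $\Ncal$ of $\Ocal(\Sigma)$ in $\Mcal_m$ and $C>0$ with the following property. If an admissible solution satisfies $\Ecal(\Phi(0))<c$ and $\Phi(t)\in\Ncal$ for $0\le t\le t_0$, then
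\[
t_0\le\frac{C}{c-\Ecal(\Phi(0))}.
\]
\end{theorem}

Theorem \ref{thm:1} does not decide the stability of a single point inside a continuum of local minimizers. To our knowledge the corresponding question is open in $\R^n$ too. In our main application such continua can be excluded, and we obtain the exact set of masses carrying a stable positive wave. Let
\[
\Acal=\{m\in(0,\infty)^\ell:\Pcal_m\ne\emptyset\}.
\]

\begin{theorem}\label{thm:3}
Let $\Omega$ be $\R^N$ or a ball centered at the origin. Let the $V_i$ satisfy \eqref{eq:trap} and be radial and nondecreasing, and let $\beta_{ij}>0$ for all $i,j$. Then a positive solitary wave is orbitally stable if and only if it is a local minimizer. Moreover, the following are equivalent:
\begin{enumerate}
\item[i)] there is an orbitally stable positive solitary wave with masses $m$;
\item[ii)] $m$ is an interior point of $\Acal$;
\item[iii)] there is $\bar m\in\Acal$ with $m_i<\bar m_i$ for every $i$.
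\end{enumerate}
\end{theorem}

This includes the $L^2$-supercritical case $N=3$, where $\Ecal|_{\Mcal_m}$ is unbounded below. It replaces the smallness conditions of \cite{NTV2,NTV3} by a necessary and sufficient one.

Let us describe the proofs. Near a positive wave, \eqref{eq:sys} is a mechanical system in finitely many variables $x$, with an analytic potential $P$, coupled to infinitely many oscillators. Following Chetaev \cite{Ch} and Palamodov, we look for an increasing quantity of the form $p\cdot w(x)$, where $p$ is the momentum conjugate to $x$. We need a field $w$ which is almost monotone, increases $|P|$, is uniformly small, and has a fixed Lipschitz bound. The last two properties let us absorb the oscillators and patch different charts along $\Sigma$. In Section \ref{sec:field} we construct $w$ from the preparation theorem for subanalytic functions, without using \cite{Pa1,Pa2,Bu}. The induction on the dimension of a singular set is inspired by Lipschitz stratifications \cite{Par}. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:stab}. In Section \ref{sec:appl} we deduce a converse of the criterion of \cite{NTV2}, and we prove Theorem \ref{thm:3} by means of a comparison principle at fixed masses.

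\subsection*{Notations and preliminaries}
We write $C$ for positive constants, and $\log_+=\max\{\log,0\}$. By \eqref{eq:trap}, $\Hcal_\C$ is compactly embedded in $L^2\cap L^4$. An admissible solution is locally Lipschitz with values in $\Hcal_\C^*$. Hence it preserves the masses, and by interpolation it is locally H\"older continuous with values in $L^2\cap L^4$. The Galerkin approximations preserve the energy and satisfy the same H\"older bound, which controls $F$ for a time depending only on $\|\Phi(0)\|$. Their limits are admissible solutions, cf.\ \cite[Section 3.3]{Ca}. By concatenation, an admissible solution can be continued as long as it stays bounded.

\section{A finite dimensional problem}\label{sec:field}

This section is devoted to the following result. Only its statement is used later.

\begin{theorem}\label{thm:field}
Let $P$ be real analytic near a closed ball $B\subset\R^n$. There is $L>0$ such that, for every $\eps>0$, one can find $\delta>0$ and an $L$-Lipschitz map $w:\R^n\to\R^n$ satisfying
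\[
|w|\le\eps,\qquad (w(x)-w(x'))\cdot(x-x')\ge-\eps|x-x'|^2\quad\text{for all }x,x',
\]
and
\[
\frac{w\cdot\nabla P}{P}\ge1-\eps\qquad\text{on }\{x\in B:0<|P(x)|<\delta\}.
\]
\end{theorem}

We call \emph{definable} the globally subanalytic sets and functions, and we use freely analytic cell decomposition and the basic properties of dimension \cite{DM}. A \emph{generic} point is a point outside a suitable closed definable set with empty interior. Near a generic point, a definable function is analytic, and either nowhere zero or identically zero. Our tool is the preparation theorem of Parusi\'nski and Lion--Rolin.

\begin{theorem}[\cite{Par,LR,Mi}]\label{thm:prep}
Given finitely many definable functions $f(p,z)$ on $\R^j\times\R$, there is a finite partition into definable cells such that on each open cell, for one definable function $\theta(p)$ whose graph avoids the cell, each $f$ has the form
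\[
f=c_0(p)|z-\theta(p)|^{r_0}\,u\big(c_1(p)|z-\theta(p)|^{r_1},\dots,c_s(p)|z-\theta(p)|^{r_s}\big).
\]
Here the $r_\nu$ are rational, the $c_\nu$ are definable, the arguments of $u$ are bounded on the cell, and $u$ is analytic and nowhere zero near the closure of their range.
\end{theorem}

In particular $|\partial_zf|\le C|f|/|z-\theta(p)|$. Applying this to each variable, we see that for every definable $f$ there is a closed definable set $Z$ with empty interior such that $f$ is analytic outside $Z$ and
\begin{equation}\label{eq:grad}
|\nabla f|\le C|f|/\dist(\cdot,Z).
\end{equation}

To avoid nested choices of constants we argue with sequences. We fix a nonprincipal ultrafilter on $\mathbb N$ and put $\delta=\delta_k=1/k$. Until the end of the section, points, vectors and vector fields depend on $k$, while definable sets and functions do not. The symbols $O$, $o$, $\asymp$ refer to the limit along the ultrafilter. Thus, for two positive sequences, either $a=o(b)$ or $b=O(a)$, and a sequence in a finite union of sets may be assumed to stay in one of them. An estimate which holds along every sequence of points holds uniformly, as one sees by choosing almost worst points.

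A \emph{weight} is an expression $g=\delta^qf$, with $q\in\mathbb Q$ and $f$ definable. Its \emph{rate} along a vector $\xi$, at a generic point $x$, is
\[
R(g)=q+\partial_\xi f(x)/f(x).
\]
Rates add under multiplication. We say that $\xi$ is \emph{good} for $g$ at $x$ if either $f\equiv0$ near $x$, or
\[
R(g)=O(1),\qquad g(x)=O(1)\Rightarrow R(g)\ge-o(1),\qquad \frac1{g(x)}=O(1)\Rightarrow R(g)\le o(1).
\]
If $\Fcal$ is a finite family of weights, \emph{$\Fcal$-good} means good for all its members. Convex combinations of good vectors are good. If $\xi$ is good for a definable function $f$, then
\begin{equation}\label{eq:good}
\partial_\xi f=O(|f|),\qquad\text{and}\qquad\partial_\xi f=o(1)\ \text{ if }f(x)=O(1).
\end{equation}
Indeed, in the second case either $f(x)=o(1)$ or $R(f)=o(1)$.

Let $\Scal$ be a finite family of positive weights on $\R^j$, with $1\in\Scal$, and let $b$ be good at $p$ for all quotients of elements of $\Scal$. We say that a number $a=O(1)$ is \emph{compatible} with $\rho>0$ if, for every $\vphi\in\Scal$,
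\[
\rho=O(\vphi(p))\Rightarrow a\ge R(\vphi)-o(1),\qquad \vphi(p)=O(\rho)\Rightarrow a\le R(\vphi)+o(1).
\]
This property is unaffected if we change $a$ by $o(1)$ and $\rho$ by a factor $\asymp1$. If $\rho\asymp\vphi(p)$ for some $\vphi\in\Scal$, it is equivalent to $a=R(\vphi)+o(1)$. Compatible numbers are given by a formula. By goodness of the quotients,
\[
\kappa(p,b):=\max_{\vphi,\vphi'\in\Scal}\frac{R(\vphi)-R(\vphi')}{1+\log_+(\vphi'/\vphi)}=o(1).
\]
If $\kappa(p,b)\le\kappa=o(1)$ and $\rho=O(1)$, then
\begin{equation}\label{eq:a}
a(p,\rho):=\max_{\vphi\in\Scal}\big[R(\vphi)-\kappa\log_+(\rho/\vphi)\big]
\end{equation}
is compatible with $\rho$, and $a(p,\rho)\ge-o(1)$. The lower bounds are clear. The upper bounds follow from $a(p,\rho)\le R(\vphi')+\kappa(1+\log_+(\vphi'/\rho))$, valid for every $\vphi'\in\Scal$.

The next lemma lifts good vectors to a larger space, acting almost as a dilation on the new variables.

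\begin{lemma}\label{lem:lift}
Let $\Fcal$ be a finite family of weights on $\R^j\times\R^l$. There exist finite families $\Scal$ and $\Gcal$ on $\R^j$, with $\Scal$ as above and $\Gcal$ containing its quotients, and maps $\zeta=\zeta(p,z,b,a)$, with the following property. If $(p,z)$ is generic, $z=O(1)$, $b$ is $\Gcal$-good at $p$, and $a$ is compatible with $|z|$, then
\[
(b,\zeta)\text{ is $\Fcal$-good at }(p,z),\qquad \zeta=az+o(|z|).
\]
\end{lemma}

\begin{proof}
a) \underline{The case $l=1$.} Apply Theorem \ref{thm:prep}, absorbing the powers of $\delta$ into $c_0$. Finitely many monomials $c(p)|z-\theta|^r$ appear, where $c$ is a weight. If $r=0$ we put $c$ in $\Gcal$; otherwise we put $|c|^{-1/r}$ in $\Scal$. We also put $1$ and $|\theta|$ in $\Scal$. Where $c$ or $\theta$ vanishes, or is not defined, we replace its definable factor by $1$. Finally we add to $\Gcal$ the quotients of $\Scal$. Using \eqref{eq:a} with $\kappa=\kappa(p,b)$, set
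\[
\zeta=\begin{cases}\partial_b\theta+a(p,|z-\theta|)(z-\theta)&\text{if }|z-\theta|\le|z|/2,\\ az&\text{otherwise.}\end{cases}
\]
We claim that $\zeta=az+o(|z|)$, and that the rate $\alpha=(\zeta-\partial_b\theta)/(z-\theta)$ of $z-\theta$ is compatible with $|z-\theta|$.

In the first case compatibility holds by definition. Moreover $|\theta|\asymp|z|$, so that $a=R(\theta)+o(1)$. Either $z-\theta=o(|z|)$, or $|z-\theta|\asymp|\theta|$ and $\alpha=R(\theta)+o(1)$. Both alternatives give $\zeta=az+o(|z|)$.

In the second case $\alpha=(az-\partial_b\theta)/(z-\theta)$. If $z=o(|\theta|)$, then $|z-\theta|\asymp|\theta|$ and $\alpha=R(\theta)+o(1)$. If $\theta=o(|z|)$ or $|\theta|\asymp|z|$, then $|z-\theta|\asymp|z|$ and $\alpha=a+o(1)$. This proves the claim.

A nonzero monomial with $r\ne0$ equals $\pm(|z-\theta|/\vphi)^r$ with $\vphi\in\Scal$, and its rate is $r(\alpha-R(\vphi))$. Hence $(b,\zeta)$ is good for all the monomials. By \eqref{eq:good}, the arguments of each unit $u$ have derivative $o(1)$. So $|u|\asymp1$ and $R(u)=o(1)$, and $(b,\zeta)$ is $\Fcal$-good.

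b) \underline{The general case.} It suffices to work in the region where $|z_1|=\max_i|z_i|$. There we write $z=s(1,t_2,\dots,t_l)$, express $\Fcal$ in the coordinates $(p,s,t)$, and add the functions $t_i$ to it. We apply a) successively to $t_l,\dots,t_2,s$, each time to the family produced by the previous application. Then we lift $b$ one variable at a time, using the given $a$ for $s$ and formula \eqref{eq:a} for the $t_i$. We obtain a good vector with components $\dot s=as+o(|s|)$ and, by \eqref{eq:good}, $\dot t_i=o(1)$. In the original coordinates this reads $\zeta=az+o(|z|)$.
\end{proof}

The vectors given by Lemma \ref{lem:lift} need not depend continuously on the point. We now approximate good vectors by almost monotone Lipschitz fields. Fix an open ball $B'\supset B$. For a compact set $Y$ let $d_Y=\min\{1,\dist(\cdot,Y)\}$, with $d_\emptyset=1$.

\begin{lemma}\label{lem:main}
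Let $Y\subset B'$ be compact and definable, with $\dim Y<n$, and let $\Fcal$ be a finite family of weights on $\R^n$. There exist Lipschitz fields $w$ on $\R^n$, and fields $\xi$ defined at the generic points of $B'$, such that
\begin{gather}
w=o(1),\qquad Dw=O(1),\qquad Dw\ge-o(1)\ \text{ as a quadratic form},\label{eq:w}\\
\xi(x)\text{ is $\Fcal$-good at }x,\qquad w(x)-\xi(x)=o(d_Y(x)).\label{eq:xi}
\end{gather}
\end{lemma}

\begin{proof}
Estimates on derivatives of Lipschitz maps are meant almost everywhere. We argue by induction on $j=\dim Y$, starting from $Y=\emptyset$. In that case we add the coordinate functions to $\Fcal$ and use Lemma \ref{lem:lift} over $\R^0$, with $a$ given by \eqref{eq:a}. On $\R^0$ the weights are constant multiples of $\delta^q$, and the zero vector is good for them. The resulting $\xi$ is $o(1)$ by \eqref{eq:good}, so we can take $w=0$. Now let $j\ge0$.

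\medbreak
\noindent\underline{Step 1: coordinates near $Y$.}
Up to a set of dimension less than $j$, $Y$ is a finite union of graphs $\Gamma_1,\dots,\Gamma_M$. After a permutation of the coordinates, each has the form
\[
\Gamma=\{y(p)=(p,\theta(p)):p\in G\},
\]
with $G\subset\R^j$ open and $\theta$ analytic, definable and with bounded gradient. To see this, split the regular part of $Y$ according to the largest Pl\"ucker coordinate of the tangent space. Let $E(p)$ be the isometry of $\R^{n-j}$ onto the normal space at $y(p)$ given by the Gram--Schmidt process, and put
\[
\Theta(p,z)=y(p)+E(p)z .
\]
The set of $(p,z)$ such that $|z|\le1$, $\Theta(p,z)\in Y$ and $D\Theta(p,z)$ is invertible has dimension $j$. Removing from $G$ a set of lower dimension and subdividing, we may assume that it is a disjoint union of graphs $z=\sigma_l(p)$, $l=0,\dots,l_0$, analytic on $G$, with $\sigma_0=0$.

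We apply Lemma \ref{lem:lift} to the weights $g(\Theta(p,\sigma_l(p)+z))$, for $g\in\Fcal$ and all $l$, and enlarge the resulting families. We add to $\Scal$ the functions $|\sigma_l-\sigma_{l'}|$, $l\ne l'$. We add to $\Gcal$ the quotients of $\Scal$ and the entries of
\[
Dy,\quad E,\quad DE,\quad \sigma_l-\sigma_{l'},\quad\frac{\sigma_l-\sigma_{l'}}{|\sigma_l-\sigma_{l'}|},\quad D\sigma_l,\quad \nabla f\ \text{ for }\delta^qf\in\Scal .
\]
By \eqref{eq:grad}, after removing from $G$ another set of lower dimension, every $g\in\Gcal$ is analytic on $G$ and $|\nabla g|\le C|g|/\dist(p,\partial G)$.

Let $Y'\subset Y$ be the closure of the union of all the discarded sets and all the frontiers $\overline\Gamma\setminus\Gamma$. Then $\dim Y'<j$. Put $d=d_{Y'}$. Since $Dy$ is bounded, $d(y(p))\le C\dist(p,\partial G)$, whence
\begin{equation}\label{eq:logs}
|\nabla g(p)|\le C|g(p)|/d(y(p)),\qquad g\in\Gcal .
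\end{equation}
From now on we consider only those $p$ with $y(p)\notin Y'$. If $j=0$, each $\Gamma$ is a point, $Y'=\emptyset$, and there is no variable $p$.

\medbreak
\noindent\underline{Step 2: the field along $\Gamma$.}
Write $x=(p,x'')$ in the Cartesian coordinates attached to $\Gamma$. Let $\Fcal'$ consist of $\Fcal$ and, for each $\Gamma$, of the weights $x\mapsto g(p)$, $g\in\Gcal$, and the components of $x''-\theta(p)$, all extended by zero for $p\notin G$. Let $w',\xi'$ be given by the induction hypothesis for $Y'$ and $\Fcal'$. Split
\[
w'(y(p))=Dy(p)\,b(p)+e(p),\qquad Dy^Te=0 .
\]
Choose generic points $x$ so close to $y=y(p)$ that $|x-y|=o(d)$, that $D\theta$ changes by $o(d)$, and that $\log|g|$ and $\nabla\log|g|$ change by $o(1)$ for each $g\in\Gcal$ with $g(p)\neq0$. By \eqref{eq:good}, the derivative of $x''-\theta(p)$ along $\xi'(x)$ is $o(d)$. Also $\xi'(x)=w'(y)+o(d)$. Therefore
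\begin{equation}\label{eq:e}
e=o(d),
\end{equation}
and $b$ differs by $o(d)$ from the first $j$ components of $\xi'(x)$. By \eqref{eq:logs}, it follows that $b(p)$ is $\Gcal$-good at $p$.

Let $\Pi$ be the orthogonal projection onto the tangent space, and let $h\in\R^j$, $|h|\le1$. We have $(\partial_hDy)b=(\partial_bDy)h=o(1)$ by \eqref{eq:good}. We also have $Dy^T\partial_he=-(\partial_hDy)^Te=o(1)$ by \eqref{eq:logs} and \eqref{eq:e}. Differentiating the splitting, we get
\begin{equation}\label{eq:tang}
Db=O(1),\qquad\partial_h(Dy\,b)=\Pi\,\partial_h(w'\circ y)+o(1).
\end{equation}
Define $a(p,\rho)$ by \eqref{eq:a}, with $b=b(p)$ and $\kappa=\sup_p\kappa(p,b(p))=o(1)$. By the choice of $\Gcal$, the bounds \eqref{eq:good}, \eqref{eq:logs} and \eqref{eq:tang} give
\begin{equation}\label{eq:der}
\begin{gathered}
|\rho\,\partial_\rho a|\le\kappa,\qquad \nabla_pa=O(1/d),\qquad\partial_bE=o(1),\qquad D(\partial_bE)=O(1/d),\\
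\partial_b\sigma_l=O(|\sigma_l|),\qquad |D\sigma_l|+|D(\partial_b\sigma_l)|=O(|\sigma_l|/d).
\end{gathered}
\end{equation}
Set $\gamma(z)=a(p,|z|)z$. The direction of $\sigma_l-\sigma_{l'}$ has derivative $o(1)$ along $b$, and its length belongs to $\Scal$. Hence
\begin{equation}\label{eq:sheets}
\partial_b(\sigma_l-\sigma_{l'})=\gamma(\sigma_l-\sigma_{l'})+o(|\sigma_l-\sigma_{l'}|).
\end{equation}

\medbreak
\noindent\underline{Step 3: the field near $\Gamma$.}
Let $\tau=o(1)$, and consider the tube of the points $x\notin Y'$ with $\dist(x,\Gamma)\le\tau d(x)$. Such a point can be written as $x=\Theta(p,z)$ with $|z|=\dist(x,\Gamma)$, and $d(x)\asymp d(y(p))$. On any ball of radius $o(d)$ around $(p,0)$ we have $D\Theta=(Dy(p),E(p))+o(1)$, so $\Theta$ is uniformly bi-Lipschitz there. Any other representation of $x$ with $z=o(d)$ would lie in such a ball. Hence $(p,z)$ are smooth coordinates on the tube.

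We move each sheet $\sigma_l$ with velocity $\partial_b\sigma_l$, dilate around it, and interpolate. With $\rho_l=|z-\sigma_l|$, let
\[
\lambda_l=\frac{\rho_l^{-2}}{\sum_{l'}\rho_{l'}^{-2}},\qquad\zeta_l=\partial_b\sigma_l+\gamma(z-\sigma_l),\qquad\zeta=\sum_l\lambda_l\zeta_l ,
\]
and define
\[
w^\Gamma(x)=D\Theta(p,z)(b,\zeta)=Dy\,b+(\partial_bE)z+E\zeta .
\]
This field is continuous in the tube and locally Lipschitz outside $Y$. Let $\rho=\rho_\nu=\min_l\rho_l$, so that $\rho\le|z|=o(d)$.

If $|v|\le2\rho_l$, then $\gamma(v)=a(p,2\rho_l)v+O(\kappa\rho_l)$, because $s\log(1/s)$ is bounded on $(0,1]$. We apply this to the vectors $z-\sigma_l$, $z-\sigma_\nu$ and $\sigma_l-\sigma_\nu$. With \eqref{eq:sheets}, we obtain
\[
\zeta_l-\zeta_\nu=o(\rho_l).
\]
Moreover $\lambda_l\le\rho^2/\rho_l^2$. Since $|\sigma_l|\le|z|+\rho_l$, \eqref{eq:der} gives $\nabla\log\rho_l=O(1/\rho)$ in all the variables, and hence $\nabla\lambda_l=O(\rho/\rho_l^2)$. As $\sum_l\lambda_l=1$, it follows that
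\begin{equation}\label{eq:zeta}
\zeta=\zeta_\nu+o(\rho)=O(|z|),\qquad \sum_l\zeta_l\otimes\nabla\lambda_l=o(1).
\end{equation}
Furthermore $\lambda_lD_p\zeta_l=O(\lambda_l(|z|+\rho_l)/d)=o(1)$ and $D_z\zeta_l=a(p,\rho_l)I+O(\kappa)$. Thus
\[
D_p\zeta=o(1),\qquad D_z\zeta=\bar aI+o(1),\qquad\text{where }-o(1)\le\bar a=O(1).
\]
Take a unit vector $X=D\Theta(h,h')=Dy\,h+Eh'+o(1)$. By \eqref{eq:tang} and \eqref{eq:der},
\[
Dw^\Gamma X=\Pi\,\partial_h(w'\circ y)+\bar aEh'+o(1).
\]
Therefore $Dw^\Gamma=O(1)$ and
\[
Dw^\Gamma X\cdot X=\partial_h(w'\circ y)\cdot Dy\,h+\bar a|h'|^2+o(1)\ge-o(1).
\]
Here we used that $(w'(x)-w'(x'))\cdot(x-x')\ge-o(1)|x-x'|^2$ for all $x,x'$, by \eqref{eq:w}. We also record that
\begin{equation}\label{eq:close}
|w^\Gamma-w'|=O(|z|)+|e| .
\end{equation}

We turn to \eqref{eq:xi}. In the coordinates $(p,z-\sigma_\nu(p))$, by \eqref{eq:zeta}, the components of $w^\Gamma$ are $b$ and $a(p,\rho)(z-\sigma_\nu)+o(\rho)$. So, at generic points, Lemma \ref{lem:lift} provides an $\Fcal$-good field $\xi^\Gamma$ with $w^\Gamma-\xi^\Gamma=o(\rho)$. A point of $Y$ nearest to $x$ lies within distance $|z|$ of $x$. Hence it has the form $\Theta(p',\sigma_l(p'))$, with
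$|p'-p|+|z-\sigma_l(p')|=O(d_Y(x))$. Since $\sigma_l(p')=o(d)$, \eqref{eq:logs} gives $\sigma_l(p)-\sigma_l(p')=o(|p-p'|)$. Thus $\rho=O(d_Y(x))$, and
\[
w^\Gamma-\xi^\Gamma=o(d_Y).
\]

\medbreak
\noindent\underline{Step 4: gluing.}
Choose $0<\tau_0=o(1)$ such that $|w'-\xi'|\le\tau_0d$, and $|e|\le\tau_0d$ on every graph. Put $\tau_i=\tau_{i-1}^{1/3}$, so that $\tau_{i-1}=o(\tau_i^2)$. Let $\chi_i$ be the function of $s=\dist(x,\Gamma_i)/d(x)$ which equals $1$ for $s\le\tau_i^2$, vanishes for $s\ge\tau_i$, and is affine in $\log s$ in between. On $Y'$ we set $\chi_i=0$. Define
\[
w_0=w',\qquad w_i=\chi_iw^{\Gamma_i}+(1-\chi_i)w_{i-1},\qquad w=w_M,
\]
and define $\xi$ from $\xi'$ and the $\xi^{\Gamma_i}$ in the same way. By \eqref{eq:close} and induction, $w_i-w'=O(\tau_id)$. Hence $w$ is continuous and $w=o(1)$.

Where $\nabla\chi_i\ne0$ we have $|z|\ge\tau_i^2d$, so that $w^{\Gamma_i}-w_{i-1}=O(|z|)$, while $|\nabla\chi_i|\le C/(|z||\log\tau_i|)$. The cutoffs therefore contribute $o(1)$ to $Dw$, and the bounds in \eqref{eq:w} hold outside $Y$. In each direction, almost every line meets $Y$ in a finite set. So $w$ is Lipschitz on $\R^n$, and \eqref{eq:w} is proved.

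Finally, $\xi$ is good by convexity. The difference $w-\xi$ is a convex combination of the vectors $w^{\Gamma_i}-\xi^{\Gamma_i}=o(d_Y)$ and of $w'-\xi'$. The latter appears only where all $\chi_i<1$. There $d_Y\ge\tau_1^2d$, and so $|w'-\xi'|\le\tau_0d=o(d_Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Extended by zero outside $B$, the function $P$ is definable. Take $Z\supset\partial B$ as in \eqref{eq:grad}, and apply Lemma \ref{lem:main} with $Y=Z\cap B$ and $\Fcal=\{\delta^{-1}P\}$. At generic points of $B$ where $0<|P|<\delta$, the weight $\delta^{-1}P$ is bounded, so $\partial_\xi P/P\ge1-o(1)$. By \eqref{eq:grad} and \eqref{eq:xi}, also $\partial_wP/P\ge1-o(1)$. This estimate is uniform, and it extends to nongeneric points by continuity. Let $L$ be the bound on $Dw$ in \eqref{eq:w}. For any given $\eps$, all the required inequalities hold for a set of indices $k$ belonging to the ultrafilter. We pick one of them.
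\end{proof}

\section{A general stability criterion}\label{sec:stab}

We first put \eqref{eq:sys} in mechanical form near a fixed $U\in\Pcal_m$. For $\Phi\in\Mcal_m$ let
\[
r(\Phi)=\dist(\Phi,\Ocal(U)),\qquad q(\Phi)=\sum_i\Big(m_i-\frac1{m_i}\Big|\int_\Omega\Phi_iU_i\Big|^2\Big).
\]
The function $q$ is nonnegative and vanishes only on $\Ocal(U)$. Let
\[
X=\Big\{h\in\Hcal:\int_\Omega h_iU_i=0\ \ \forall i\Big\}.
\]
If $r(\Phi)$ is small, choosing $\theta_i=\arg\int_\Omega\Phi_iU_i$ we can write
\begin{equation}\label{eq:chart}
\Phi_i=e^{\icomp\theta_i}\Psi_i,\qquad\Psi_i=s_iU_i+h_i+\icomp v_i,\qquad h,v\in X,
\end{equation}
where $s_i=(1-m_i^{-1}\int_\Omega(h_i^2+v_i^2))^{1/2}$ and $\|h\|+\|v\|\le Cr(\Phi)$.

\begin{lemma}\label{lem:red}
There exist $n\ge0$, an analytic function $P$ near $0\in\R^n$ with $P(0)=0$, and continuous phase invariant maps $\Phi\mapsto(x,p,T)\in\R^n\times\R^n\times\R$, defined near $\Ocal(U)$ in $\Mcal_m$ and vanishing on $\Ocal(U)$, such that
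\begin{equation}\label{eq:split}
\Ecal(\Phi)=\Ecal(U)+P(x)+T,\qquad |p|\le C\|v\|,\qquad\|v\|^2\le CT .
\end{equation}
On $\Pcal_m$ we have $T=0$ and $\nabla P(x)=0$. As long as an admissible solution stays in this neighborhood, $x$, $p$, $q$ are Lipschitz in time, and a.e.
\begin{equation}\label{eq:newton}
|\dot x-p|\le Cr\|v\|,\qquad|\dot p+\nabla P(x)|\le CT,\qquad|\dot q|\le C\|v\| .
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1: the reduced energy.}
The function $H(h,v)=\Ecal(\Psi)-\Ecal(U)$ is analytic near the origin of $X\times X$ and even in $v$. By \eqref{eq:ell}, its expansion begins with $\frac12\langle L^+h,h\rangle+\frac12\langle L^-v,v\rangle$, where
\[
(L^-v)_i=\Big(-\Delta+V_i+\omega_i-\sum_j\beta_{ij}U_j^2\Big)v_i,\qquad (L^+h)_i=(L^-h)_i-2\sum_j\beta_{ij}U_iU_jh_j .
\]
Being positive, $U_i$ spans the first eigenspace of the $i$-th component of $L^-$. Hence $L^-:X\to X^*$ is coercive.

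The form $(h,h')_*=\int_\Omega h\cdot(L^-)^{-1}h'$ is a weakly continuous scalar product on $X$, and $L^+$ is a compact perturbation of a coercive form. So $\langle L^+\cdot,\cdot\rangle+\Lambda(\cdot,\cdot)_*$ is coercive for large $\Lambda$. By the spectral theorem, $X$ has a basis which is orthogonal for $L^+$ and orthonormal for $(\cdot,\cdot)_*$, with eigenvalues tending to $+\infty$. Let $e_1,\dots,e_n$ be its elements with nonpositive eigenvalue, and let $X_+$ be their $(\cdot,\cdot)_*$-orthogonal complement. Then $L^+$ is coercive on $X_+$.

The analytic implicit function theorem gives $g(x)=\sum_ax_ae_a+\eta(x)$, with $\eta(x)\in X_+$ and $\eta(x)=O(|x|^2)$, such that $H_h(g(x),0)$ vanishes on $X_+$. Write $h=g(x)+y$, where $x_a=(h,e_a)_*$ and $y\in X_+$. Define
\[
P(x)=H(g(x),0),\qquad T(x,y,v)=H(g(x)+y,v)-P(x),\qquad p_a=\int_\Omega v\cdot\partial_ag(x).
\]
For every $x$, both $T$ and its differential in $(y,v)$ vanish at $y=v=0$. Its Hessian in $(y,v)$ is coercive near the origin. Therefore
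\begin{equation}\label{eq:T}
C^{-1}T\le\|y\|^2+\|v\|^2\le CT,\qquad|\nabla_xT|\le CT,
\end{equation}
and the critical points of $H$ near the origin are given by $y=v=0$, $\nabla P(x)=0$. This proves the statements which do not involve time.

\medbreak
\noindent\underline{Step 2: the equations of motion.}
Along an admissible solution the $\theta_i$ are Lipschitz, and $\icomp\dot\Psi_i=\Ecal'(\Psi)_i+\dot\theta_i\Psi_i$. We test this equation, in the real duality, with the derivative of $\Psi$ with respect to $(h,v)$ in a direction $(\phi,\psi)\in X\times X$. This vector is tangent to $\Mcal_m$, so the terms containing $\dot\theta_i$ vanish. What remains is
\[
\langle\dot h,\psi\rangle=H_v[\psi],\qquad\langle\dot v,\phi\rangle=-H_h[\phi].
\]
Since $H_v(h,0)=0$, we have $H_v=L^-v+O(r\|v\|)$ in $X^*$. Thus
\[
\dot x_a=H_v[(L^-)^{-1}e_a]=\int_\Omega v\cdot e_a+O(r\|v\|)=p_a+O(r\|v\|).
\]
In particular $|\dot x|\le C\|v\|$. Next, by \eqref{eq:T},
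\[
\dot p_a=-H_h[\partial_ag]+\int_\Omega v\cdot D\partial_ag(x)\dot x=-\partial_aP-\partial_{x_a}T+O(\|v\|^2)=-\partial_aP+O(T).
\]
Finally $q=\sum_im_i(1-s_i^2)$, and
$m_i\dot s_i=\langle(-\Delta+V_i-\sum_j\beta_{ij}|\Psi_j|^2)v_i,U_i\rangle=O(\|v\|)$.
\end{proof}

We note two consequences. First, $\Ecal$ is locally constant on $\Pcal_m$, since by Theorem \ref{thm:field} $P$ vanishes at its critical points near $0$. Second, every real critical point $u$ of $\Ecal|_{\Mcal_m}$ close to $U$ belongs to $\Pcal_m$. Indeed, $u_i$ lies in the kernel of a small perturbation of the $i$-th component of $L^-$, so it is a first eigenfunction.

\begin{proof}[Proof of Theorem \ref{thm:2}]
We add a subscript $U$ to the objects of Lemma \ref{lem:red} when needed. Along the solution, \eqref{eq:split} gives in any chart
\begin{equation}\label{eq:neg}
P(x)<0,\qquad |P(x)|\ge T+c-\Ecal(\Phi(0)).
\end{equation}
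In particular the solution never enters a chart with $n=0$.

\medbreak
\noindent\underline{Step 1: one chart.}
Fix a closed ball around $0$ on which $P$ is analytic, and let $L$ be given by Theorem \ref{thm:field}. For $\eps>0$ take the corresponding $\delta$ and $w$, and set $J=p\cdot w(x)$. The time derivative $\dot w$ of $w(x(t))$ satisfies $|\dot w|\le L|\dot x|$ and $\dot w\cdot\dot x\ge-\eps|\dot x|^2$. As long as $|P(x)|<\delta$, \eqref{eq:newton} and \eqref{eq:neg} yield
\[
\dot J=-w\cdot\nabla P+w\cdot(\dot p+\nabla P)+\dot x\cdot\dot w+(p-\dot x)\cdot\dot w\ge(1-\eps)|P|-C(\eps+Lr)T .
\]
Neither $C$ nor $L$ depends on $\eps$, and $T\le|P|$. So there is $r_U>0$ such that, for all small $\eps$,
\begin{equation}\label{eq:virial}
\dot J_U\ge\tfrac12|P_U|,\qquad|J_U|\le C\eps\|v_U\|\qquad\text{whenever }r(\Phi)<r_U,\ |P_U|<\delta_U .
\end{equation}

\medbreak
\noindent\underline{Step 2: patching.}
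On the compact set $\Sigma$ the function $q_U$ vanishes only at $U$. Choose $\kappa_U>0$ such that $\Sigma\cap\{q_U\le4\kappa_U\}$ lies within distance $r_U/2$ of $U$. Cover $\Sigma$ by finitely many sets $\{q_U<\kappa_U\}$; from now on $U$ ranges over their centers. Let $\chi_U\in[0,1]$ be a smooth function of $q_U$, equal to $1$ for $q_U\le\kappa_U$ and to $0$ for $q_U\ge2\kappa_U$. These choices do not depend on $\eps$.

Now fix $\eps$. At the points of $\Sigma$ lying in the chart of $U$ we have $P_U=0$. Hence we can choose $\Ncal$ so thin that for every $\Phi\in\Ncal$:
\begin{itemize}
\item $\chi_{U'}(\Phi)=1$ for some center $U'$;
\item if $q_U(\Phi)<3\kappa_U$, then the conditions in \eqref{eq:virial} hold.
\end{itemize}
If $\Phi$ lies in the charts of both $U$ and $U'$, then $\|v_U\|\le C\|v_{U'}\|$. Indeed, the two representatives in \eqref{eq:chart} are related by $\Psi_i=e^{\icomp\phi_i}\Psi_i'$, where $e^{\icomp\phi_i}\int_\Omega\Psi_i'U_i=m_is_i$ is real and bounded away from zero. Thus $|\sin\phi_i|\le C\|v_{U'}\|$, and the bound follows by taking imaginary parts.

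Let $J=\sum_U\chi_UJ_U$. By \eqref{eq:newton} and \eqref{eq:virial}, at almost every time, with $U'$ such that $\chi_{U'}=1$,
\[
\dot J\ge\frac12\sum_U\chi_U|P_U|-C\eps\|v_{U'}\|^2\ge\Big(\frac12-C\eps\Big)|P_{U'}|.
\]
If $\eps$ was chosen small enough, \eqref{eq:neg} gives $\dot J\ge\frac14(c-\Ecal(\Phi(0)))$. Since $J$ is bounded on $\Ncal$, the theorem follows.
\end{proof}

Admissible solutions need not be strongly continuous in $\Hcal_\C$, so we run the argument of \cite{CL} with the $L^4$ distance, denoted by $\dist_4$.

\begin{lemma}\label{lem:well}
Let $\Sigma\subset\Pcal_m$ be compact and isolated, and consist of local minimizers with energy $c$. There is $\eta>0$ such that, if the masses of $\Phi^k$ tend to $m$, $\limsup\Ecal(\Phi^k)\le c$ and $\dist_4(\Phi^k,\Ocal(\Sigma))\le\eta$, then $\dist(\Phi^k,\Ocal(\Sigma))\to0$.
\end{lemma}

\begin{proof}
Any such sequence is bounded in $\Hcal_\C$. A subsequence converges weakly, and in $L^4$, to some $\Phi\in\Mcal_m$ with $\Ecal(\Phi)\le c$. The convergence is strong if $\Ecal(\Phi)=c$. So it suffices to find $\eta$ such that every $\Phi\in\Mcal_m$ with $\Ecal(\Phi)\le c$ and $\dist_4(\Phi,\Ocal(\Sigma))\le\eta$ belongs to $\Ocal(\Sigma)$.

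If there were counterexamples for $\eta\to0$, then by the same argument a subsequence would converge strongly to a point of $\Ocal(U)$, with $U\in\Sigma$. In the chart of $U$ we have $P\ge0$, so $\Ecal\le c$ forces $P=T=0$. Up to phases, the counterexamples would then be real critical points close to $U$. They would belong to $\Pcal_m$, and hence to $\Sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The set $\Sigma$ splits into finitely many compact pieces of constant energy. Their orbits are at positive $L^4$ distance from each other, and solutions are continuous in $L^4$. So we may assume that $\Ecal=c$ on $\Sigma$.

a) There are data in $\Mcal_m$, arbitrarily close to $\Sigma$, with energy less than $c$. We may take $\Ncal$ bounded, so that the corresponding solutions can be continued as long as they stay in $\Ncal$. By Theorem \ref{thm:2} they leave it.

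b) Let $\Phi^k$ be admissible solutions with $\dist(\Phi^k(0),\Ocal(\Sigma))\to0$. Lemma \ref{lem:well} applies to $\Phi^k(t_k)$, for any times $t_k$ at which the $L^4$ distance from $\Ocal(\Sigma)$ is at most $\eta$. Hence, for large $k$, this distance never equals $\eta$, and by continuity it stays below $\eta$. The lemma then gives $\sup_t\dist(\Phi^k(t),\Ocal(\Sigma))\to0$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Turning points and extremal masses}
Here the trap and the scattering lengths are arbitrary. Following \cite{NTV2}, consider a $C^1$ curve $\alpha\mapsto(u(\alpha),\gamma(\alpha))\in\Hcal\times(0,\infty)$ such that, for a fixed $\rho\in(0,\infty)^\ell$,
\[
\|u(\alpha)\|^2=\alpha,\qquad U(\alpha):=\sqrt{\gamma(\alpha)}\,u(\alpha)\in\Pcal_{\gamma(\alpha)\rho}.
\]
If $u(\alpha)$ maximizes $F$ among the functions with the same masses and norm, and $\gamma$ is strictly increasing, then \cite[Theorem 1.2]{NTV2} gives conditional stability of the set of maximizers. The following converse needs no information on the linearized operator, and it includes the turning points of $\gamma$.

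\begin{corollary}
If $\gamma$ is strictly decreasing on an interval having $\alpha^*$ as an endpoint, then $U(\alpha^*)$ is orbitally unstable.
\end{corollary}

\begin{proof}
Put $\gamma^*=\gamma(\alpha^*)$. As in \cite{NTV2}, testing the equation with $u'(\alpha)$ gives $\frac{d}{d\alpha}F(u)=1/(2\gamma)$. Hence
\[
\frac{d}{d\alpha}\Ecal\big(\sqrt{\gamma^*}\,u(\alpha)\big)=\frac{\gamma^*}2\Big(1-\frac{\gamma^*}{\gamma(\alpha)}\Big).
\]
On the given interval, $\sqrt{\gamma^*}u(\alpha)$ therefore has the same masses as $U(\alpha^*)$ and smaller energy. Theorem \ref{thm:1} applies.
\end{proof}

\begin{corollary}\label{cor:open}
If $U\in\Pcal_m$ is isolated and orbitally stable, then $m$ is an interior point of $\Acal$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:1}, $U$ is a local minimizer. Take $\eta$ from Lemma \ref{lem:well}. For $m'$ near $m$, minimize $\Ecal$ on $\Mcal_{m'}\cap\{\dist_4(\cdot,\Ocal(U))\le\eta\}$. Passing to moduli, we find a minimizer with nonnegative components. Rescaling the components of $U$ shows that the minimum is at most $\Ecal(U)+o(1)$ as $m'\to m$. By the lemma, the constraint on the distance is not active for $m'$ close to $m$. Thus the minimizer is a critical point, and it is positive by the maximum principle.
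\end{proof}

\subsection{Attractive systems in radial traps}
We now work under the assumptions of Theorem \ref{thm:3}, and write $\Omega=B_R$, $0<R\le\infty$. The system is cooperative and the potentials are radially nondecreasing. So every element of $\Pcal_m$ is radial and nonincreasing, by the moving plane method \cite{Tr,BS}. Put
\[
W_i[u]=\sum_j\beta_{ij}u_j^2 .
\]
If $u$ is nonnegative, radial and nonincreasing, then the positive first eigenfunction $\phi$ of $-\Delta+V_i-W_i[u]$ is radial and strictly decreasing. Indeed, the sign of $(r^{N-1}\phi')'$ is nondecreasing in $r$. If $\phi'(r_0)\ge0$ for some $r_0>0$, then $\phi'\ge0$ on $(r_0,R)$, which is impossible. In particular, positive solutions are strictly decreasing.

\begin{lemma}\label{lem:iso}
Every local minimizer in $\Pcal_m$ is isolated.
\end{lemma}

\begin{proof}
\underline{Step 1.} Let $U\in\Pcal_m$ be such that $L^+\ge0$ on the radial subspace $X_{\rm rad}$ of $X$. We claim that $F'(U)h\ne0$ for every $h\in X_{\rm rad}\setminus\{0\}$ with $\langle L^+h,h\rangle=0$. In particular, the kernel of $L^+$ on $X_{\rm rad}$ has dimension at most one.

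Write $h_i=U_if_i$. By the ground state representation, $h\in X$ means that $\int U_i^2|\nabla f_i|^2<\infty$ and $\int U_i^2f_i=0$. Moreover
\[
\langle L^+h,h\rangle=Q(f):=\sum_i\int_\Omega U_i^2|\nabla f_i|^2-2\sum_{i,j}\beta_{ij}\int_\Omega U_i^2U_j^2f_if_j .
\]
Splitting $f_i'$ into its negative and positive parts, write $f_i=a_i-b_i$. Here $a_i$, $b_i$ are nonincreasing, $a_i'b_i'=0$, and $\int U_i^2a_i=\int U_i^2b_i=0$. Then
\begin{equation}\label{eq:PF}
0\ge Q(f)-Q(a+b)=8\sum_{i,j}\beta_{ij}\int_\Omega U_i^2U_j^2a_ib_j .
\end{equation}
Suppose $a_i\not\equiv0$ and $b_j\not\equiv0$. The function $D=U_j^2b_j$ has zero integral. It is positive and strictly decreasing up to some radius, and nonpositive afterwards. Since $U_i$ is strictly decreasing, the mean $\langle D\rangle$ of $D$ with respect to $U_i^2\,dx$ is positive. So $D-\langle D\rangle$ is positive before some radius $r_0$ and negative after it, and
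\[
\int_\Omega U_i^2a_iD=\int_\Omega U_i^2\,(a_i-a_i(r_0))(D-\langle D\rangle)>0 .
\]
By \eqref{eq:PF}, either $a\equiv0$ or $b\equiv0$. Changing sign, we may assume that all the $f_i$ are nonincreasing. Then $F'(U)h=\sum_{i,j}\beta_{ij}\int U_i^2f_iU_j^2>0$.

\medbreak
\noindent\underline{Step 2.} Suppose that some local minimizer, with energy $c$, is not isolated. Let $Z$ be the set of nonisolated points of $\Pcal_m$ with energy $c$ at which $L^+\ge0$ on $X_{\rm rad}$. It is closed and nonempty. A minimizing sequence for $F\ge0$ on $Z$ is bounded in $\Hcal$, hence compact by \eqref{eq:ell}. So $F$ attains its minimum on $Z$ at some $U$.

We perform the reduction of Lemma \ref{lem:red} at $U$ within radial functions. By Step 1 we have $n\le1$. Since $U$ is not isolated, $n=1$ and the critical points of the analytic function $P$ accumulate at $0$. Thus $P\equiv0$. We obtain a smooth curve through $U$ of local minimizers in the radial class, all with energy $c$. This curve lies in $Z$, and its tangent at $U$ spans the kernel. By Step 1 the derivative of $F$ along it is not zero, a contradiction.
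\end{proof}

It remains to construct local minimizers. As in Gelfand type problems \cite{CR}, we use a solution with larger parameters as a barrier. The usual pointwise order is of no use at fixed masses, so we compare functions through the monotonicity of their quotients.

\begin{lemma}\label{lem:exist}
Let $\bar U\in\Pcal_{\bar m}$ and $0<m_i<\bar m_i$ for every $i$. Then $\Pcal_m$ contains a local minimizer of $\Ecal|_{\Mcal_m}$.
\end{lemma}

\begin{proof}
Let $\Kcal$ be the set of nonnegative, radial, nonincreasing $u\in\Mcal_m$ such that every $u_i/\bar U_i$ is nondecreasing. It is weakly closed, and it contains $(\sqrt{m_i/\bar m_i}\,\bar U_i)_i$. Since $m_i<\bar m_i$, its elements satisfy $u_i\le u_i(0^+)\le\bar U_i(0)$. So $F$ is bounded on $\Kcal$, and $\Ecal$ attains its minimum on $\Kcal$ at some $U$.

For nonnegative $u\in\Mcal_m$, let $S_iu$ be obtained by replacing $u_i$ with the positive first eigenfunction $\phi$ of $-\Delta+V_i-W_i[u]$ of mass $m_i$. As $F$ is convex with respect to $u_i^2$,
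\begin{equation}\label{eq:descent}
\Ecal(S_iu)\le\Ecal(u),\qquad\text{with equality only if }S_iu=u .
\end{equation}
The map $u\mapsto\phi$ is continuous from $L^4$ into $L^2\cap L^\infty$. This follows from the simplicity of the first eigenvalue and from elliptic regularity, since $W_i[u]\in L^2$ and $N\le3$.

\medbreak
\noindent\underline{Step 1: $S_i\Kcal\subset\Kcal$.}
Let $u\in\Kcal$ and $D=W_i[\bar U]-W_i[u]$. Denote by $\langle\cdot\rangle$ the mean with respect to $\phi\bar U_i\,dx$. Testing the equations of $\phi$ and $\bar U_i$ against each other, we see that the two first eigenvalues differ by $\langle D\rangle$, and that
\begin{equation}\label{eq:wronski}
|\partial B_r|\,\bar U_i^2\Big(\frac{\phi}{\bar U_i}\Big)'(r)=I(r):=\int_{B_r}(D-\langle D\rangle)\,\phi\,\bar U_i\,dx .
\end{equation}
We have $D=\sum_j\beta_{ij}D_j$, where $D_j=\bar U_j^2(1-u_j^2/\bar U_j^2)$. Each $D_j$ has positive integral. It is positive and strictly decreasing up to some radius (possibly $R$), and nonpositive afterwards. It tends to $0$ as $r\to R$. Since $\phi\bar U_i$ is decreasing, $\langle D_j\rangle>0$. Hence $D_j-\langle D_j\rangle$ changes sign exactly once, from positive to negative. Summing over $j$, we obtain
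\begin{equation}\label{eq:strict}
D(0^+)>\langle D\rangle>0=D(R^-),\qquad I>0\ \text{ on }(0,R).
\end{equation}
So $\phi/\bar U_i$ is increasing, and $S_iu\in\Kcal$. By \eqref{eq:descent}, $S_iU=U$ for every $i$, that is, $U\in\Pcal_m$.

\medbreak
\noindent\underline{Step 2: $U$ is a local minimizer on $\Mcal_m$.}
The inequality $I>0$ persists if $u$ is radial and close to $U$ in $L^4\cap L^\infty$, even when $u\notin\Kcal$. Indeed, by \eqref{eq:strict} the integrand in \eqref{eq:wronski} stays positive on a fixed interval $(0,r_1)$ and negative on a fixed interval $(r_2,R)$. Its total integral is zero, so $I>0$ on these intervals. On $[r_1,r_2]$ the inequality holds by continuity.

Let $\Phi^k\to U$ in $\Mcal_m$, and let $u^k_i$ be the Schwarz symmetrization of $|\Phi^k_i|$. By the P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities, $\Ecal(u^k)\le\Ecal(\Phi^k)$. Moreover $u^k\to U$ in $L^4$, since symmetrization is a contraction. Put $S=S_\ell\cdots S_1$. Then $Su^k$ is radial and decreasing, and it tends to $U$ in $L^4\cap L^\infty$. Applying the previous observation to each factor of $S$, we get $S^2u^k\in\Kcal$ for large $k$. Therefore
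\[
\Ecal(U)\le\Ecal(S^2u^k)\le\Ecal(u^k)\le\Ecal(\Phi^k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Theorem \ref{thm:1} and Lemma \ref{lem:iso}, a positive wave is stable if and only if it is a local minimizer, and in that case it is isolated. Hence i) implies ii), by Corollary \ref{cor:open}. Clearly ii) implies iii). Finally, iii) implies i) by Lemma \ref{lem:exist}.
\end{proof}

\end{document}
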